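\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\newtheorem{scl}{Subclaim}
\newtheorem{cor}{Corollary}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\rng}{\operatorname{ran}}
\newcommand{\su}{\subset}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\p}{{\mathcal P}}
\newcommand{\pkl}{\p_\ka\la}
\newcommand{\bi}{\bigcup}

\begin{document}
\title[Stationary reflection in $\pkl$]
{Stationary reflection in $\pkl$ fails at every size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03E05, 03E04}
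\begin{abstract}
Let $\ka\ge\om_2$ be regular. Shelah and Shioya refuted the reflection of
stationary subsets of $\pkl$ to sets of size $\ka$ and, under covering
hypotheses, to sets of a larger size $\mu$ that include $\mu$. We remove
all of these hypotheses. For singular $\mu$ the result holds also when
$\ka=\om_1$, and in the one remaining case reflection is known to be
consistent. We show further that for every regular $\la>\ka$ some
stationary subset of $\pkl$ reflects at no ordinal below $\la$ other than
weakly inaccessible cardinals.
\end{abstract}
\maketitle

\section{Introduction}

Foreman, Magidor and Shelah \cite{fms} showed it consistent that every
stationary subset of $\p_{\om_1}\la$ reflects at a set of size $\om_1$.
Here $S\su\pkl$ is said to \emph{reflect at} $A$ if $\ka\su A\su\la$ and
$S\cap\p_\ka A$ is stationary in $\p_\ka A$. As in \cite{ss0}, call $S$
\emph{$\mu$-nonreflecting} if it reflects at no $A$ with $|A|=\mu\su A$.

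For which cardinals $\ka\le\mu<\la$ must $\pkl$ have a
$\mu$-nonreflecting stationary subset? Suppose that $\ka\ge\om_2$ is
regular. For $\mu=\ka$ and large $\la$, examples come from the work of
Feng and Magidor \cite{fem} and of Foreman and Magidor \cite{fom}. Shelah
and Shioya reached every $\la\ge\ka^+$, for many $\ka$ in the preprint
\cite{ss0} and for all $\ka\ge\om_2$ in the journal version \cite{ss}.
Their main theorem \cite[Theorem~3]{ss0} allows $\mu>\ka$. It assumes,
among other things, that $\p_\ka\mu$ has a stationary subset of size $\mu$
with a covering property, and so it never applies when $\cf\mu<\ka$. As
for $\ka=\om_1$, Shelah \cite{sch} proved that if $\cf\mu=\om<\mu$ and
$\operatorname{pp}\mu>\mu^+$, then some stationary subset of
$\p_{\om_1}\mu^+$ reflects at no set of size $\le\mu$.

The question has the following answer in ZFC:

\begin{thm}\label{t1}
Let $\ka$ be regular uncountable and let $\ka\le\mu<\la$ be cardinals. If
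$\ka\ge\om_2$ or $\mu$ is singular, then $\pkl$ has a
$\mu$-nonreflecting stationary subset.
\end{thm}

This is best possible, granted large cardinals. If $\mu\ge\om_1$ is
regular and a supercompact cardinal is L\'evy collapsed to $\mu^+$, then
by the usual argument (see \cite{fms}) no $\p_{\om_1}\la$ has a
$\mu$-nonreflecting stationary subset.

Theorem~\ref{t1} amounts to the existence of a stationary subset of
$\p_\ka\mu^+$ that reflects at no ordinal below $\mu^+$. In this form it
extends to all regular cardinals:

\begin{thm}\label{t2}
Let $\om_2\le\ka<\la$ be regular. Then $\pkl$ has a stationary subset $S$
such that every ordinal $\de<\la$ at which $S$ reflects is a weakly
inaccessible cardinal.
\end{thm}

Thus if all stationary subsets of $\pkl$ reflect at ordinals below $\la$,
then $\la$ is weakly Mahlo. The exception in Theorem~\ref{t2} cannot be
dropped: stationarity in $\pkl$ is a $\Pi^1_1$ property, so for weakly
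compact $\la$ every stationary set reflects at an inaccessible $\de<\la$.

In \S3 we construct, from a pcf hypothesis, a stationary set with a
stronger nonreflection property. The hypothesis is vacuous when $\la$ is
the successor of a regular cardinal. In \S4 we give a second construction,
based on scales, and prove Theorem~\ref{t1}. In \S5 we show that at a
weakly inaccessible $\la$ one of the two constructions is always available.

\section{Preliminaries}

Our general reference is \cite{k}. The letter $\ka$ always denotes a
regular uncountable cardinal, and $S^\nu_\la=\{\ga<\la:\cf\ga=\nu\}$. For a
set $A$ of ordinals, $\cf A$ is the cofinality of its order type $\otp A$,
and $\lim A=\{\al>0:\sup(A\cap\al)=\al\}$. We have $|\lim A|\le|A|$.

Let $f:[\la]^{<\om}\to\pkl$. A set $y\su\la$ is \emph{$f$-closed} if
$f(a)\su y$ for all finite $a\su y$, and $\cl_fy$ is the least $f$-closed
superset of $y$. If $\te\ge\ka$ is regular and $|y|<\te$, then
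$|\cl_fy|<\te$. The sets $C(f)=\{x\in\pkl:x\text{ is $f$-closed}\}$
generate the club filter. If a subset of $C(f)$ reflects at $A$, then $A$
is $f$-closed.

If $\ka\le\la\le\la'$ and $S\su\pkl$ is stationary, then its \emph{lifting}
$\{x\in\p_\ka\la':x\cap\la\in S\}$ is stationary. If the lifting reflects
at $A$, then $S$ reflects at $A\cap\la$. Hence it suffices to prove
Theorem~\ref{t1} for $\la=\mu^+$. \emph{From now on $\la>\ka$ is regular.}

Fix a large regular $\chi$. For regular uncountable $\te$, a
\emph{$\te$-model} is an $N\prec H(\chi)$ with $|N|<\te$ and
$N\cap\te\in\te$. Members of such an $N$ of size $<\te$ are subsets of $N$.
The ordinals $N\cap\te$, for $\te$-models $N$ containing a given parameter,
include a club of $\te$. Our games have length $\om$ and are closed for
player {\it II}, so they are determined by the Gale--Stewart theorem.

Call a set $b$ of regular cardinals \emph{small} if $\prod b$, ordered
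pointwise, has a cofinal subset of size $<\la$. Subsets and finite unions
of small sets are small. We quote two results of Shelah's pcf theory
\cite{s1}. The first is \cite[II.1.5]{s1}; see also \cite[\S2]{am}.

\begin{lem}\label{scale}
If $\mu$ is singular, then there are an increasing sequence
$\lan\mu_j:j<\cf\mu\ran$ of regular cardinals with limit $\mu$ and a
sequence $\lan F_\al:\al<\mu^+\ran$ that is increasing and cofinal in
$\prod_j\mu_j$ modulo the ideal of bounded sets.
\end{lem}

\begin{lem}\label{eub}
Let $\te$ be an infinite cardinal, $a$ a set of at most $\te$ regular
cardinals in the interval $(\te^{+3},\la)$, and $J$ a proper ideal on $a$
containing all small subsets of $a$. Then there are a $<_J$-increasing
sequence $\lan g_\al:\al<\la\ran$ in $\prod a$ and a function $h$ on $a$
such that $\te<\cf h(i)\le i$ for $i\in a$, $g_\al<_Jh$ for $\al<\la$, and
each $g<_Jh$ satisfies $g<_Jg_\al$ for some $\al<\la$.
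\end{lem}

Indeed $\prod a/J$ is $\la$-directed by \cite[Theorems 3.4 and 4.4]{am}.
So \cite[Theorems 2.15 and 2.21]{am} give the sequence and an exact upper
bound $h$, which need only be changed on a set in $J$.

The next lemma lets us pass from large sets to members of $\pkl$.

\begin{lem}\label{down}
Suppose that $\ka\ge\om_2$, $y\su\la$ is $f$-closed and $b\in\p_\ka y$.
Then there is $x\in C(f)$ such that $b\su x\su y$, and $\cf(x\cap\be)>\om$
whenever $\be\in x$ and $\cf(y\cap\be)>\om$.
\end{lem}

\begin{proof}
Build an increasing sequence $\lan x_\xi:\xi<\om_1\ran$ in $C(f)$ with
$b\su x_\xi\su y$. For each $\be\in x_\xi$ put into $x_{\xi+1}$ a strict
upper bound of $x_\xi\cap\be$ in $y\cap\be$, if there is one. Let
$x=\bi_{\xi<\om_1}x_\xi$. For $\be\in x$ the set $x\cap\be$ either is
cofinal in $y\cap\be$ or has cofinality $\om_1$.
\end{proof}

\section{Main Construction}

For regular $\te<\la$ consider the statement
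\begin{itemize}
\item[$(*)_\te$] every set of at most $\te$ regular cardinals in the
interval $(\te,\la)$ is a countable union of small sets.
\end{itemize}
It holds if $\la<\te^{+\om_1}$, and also if $|\al|^\te<\la$ for all
$\al<\la$.

\begin{thm}\label{t3}
Let $\om_2\le\ka\le\te<\la$ be regular and assume $(*)_\te$. Then $\pkl$
has a stationary subset $S$ such that, whenever $S$ reflects at a set
$A\supset\te$, $\otp A$ is a regular cardinal greater than $\te$.
\end{thm}

The plan of the proof is that of Shelah and Shioya \cite{ss0,ss}: the top
of $x$ has countable cofinality and codes information about its bottom, and
stationarity comes from a closed game. What must be added is control of $x$
at all the cardinals between $\te$ and $\la$. For this,
Subclaim~\ref{cover} follows the proof of Shelah's cov versus pp theorem
\cite[II.5.4]{s1}, and Subclaim~\ref{exact} uses a comparison of
filtrations as in his work on strong covering \cite{scov}.

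\begin{proof}
For limit $\be<\la$ fix an increasing, continuous and cofinal map
$c_\be:\cf\be\to\be$. Fix $f_0:[\la]^{<\om}\to\pkl$ such that every
$f_0$-closed set $y$ contains $\te$, is closed under successors and
immediate predecessors, and for each limit $\be\in y$ contains $\cf\be$,
$c_\be(\xi)$ for $\xi\in y\cap\cf\be$, and
$\min\{\xi:c_\be(\xi)\ge\eta\}$ for $\eta\in y\cap\be$. For $f_0$-closed
$y$ and $\be\in y$ we then have:
\begin{enumerate}
\item if $\be$ is a limit ordinal, then $\cf(y\cap\be)=\cf(y\cap\cf\be)$;
\item if $\te\su y$ and $\cf\be\le\te$, then $y\cap\be$ is cofinal in
$\be$.
\end{enumerate}
Call $y$ \emph{uniform} if $\cf(y\cap\be)>\om$ for all $\be\in y$ with
$\cf\be\ge\te$. Split $S^\om_\la$ into disjoint stationary sets $E_\ga$,
$\ga<\te$, and set
\[
S=\{x\in C(f_0):x\text{ is uniform and }\sup x\in E_{\sup(x\cap\te)}\}.
\]
For $x\in S$ we have $\cf x=\om$, and $\sup x$ determines
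$\sup(x\cap\te)$.

\begin{clm}\label{nonrefl}
If $S$ reflects at $A\supset\te$, then $\otp A$ is a regular cardinal
greater than $\te$.
\end{clm}

\begin{proof}
The set $A$ is $f_0$-closed. So it has no maximum, and $\otp A>\te$ since
$\te\in A$. Let $\nu=\cf A$ and take a cofinal $B\su A$ of order type $\nu$.
For club many $x\in\p_\ka A$, the set $x\cap B$ is cofinal in $x$ and
$\sup x\in\lim B$. On the members of $S$ in this club, $\sup(x\cap\te)$
takes at most $\nu$ values. These values are unbounded in $\te$, so
$\nu\ge\te$.

Suppose $\otp A>\nu$, and take $\be\in A$ with $\otp(A\cap\be)=\nu$. Then
$\cf\be\ge\te$ by (2). For club many $x$ the order isomorphism from
$A\cap\be$ to $B$ maps $x\cap\be$ onto $x\cap B$. So there is $x\in S$ with
$\be\in x$ and $\cf(x\cap\be)=\cf(x\cap B)=\cf x=\om$. This contradicts the
uniformity of $x$.
\end{proof}

To show that $S$ is stationary, fix $f:[\la]^{<\om}\to\pkl$ with
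$f_0(a)\su f(a)$ for all $a$. For $y\su\la$ of size $\le\te$, let $r(y)$ be
the set of regular cardinals in $y$ above $\te$. By $(*)_\te$ write $r(y)$
as an increasing union of small sets $r_n(y)$, $n<\om$.

For $\ga\in S^{\om_1}_\te$ define a game $\mathcal G(\ga)$. In round $n$,
{\it I} plays $\al_n<\la$ and {\it II} answers with an $f$-closed
$y_n\in\p_\te\la$. Put $b_n=\bi_{k\le n}r_n(y_k)$. Player {\it II} wins iff
for all $n<\om$:
\begin{itemize}
\item[(i)] $y_n\su y_{n+1}$, $y_n\cap\te=\ga$ and $\al_n<\sup y_n$;
\item[(ii)] for $\rho\in b_n$,
$\sup(y_{n+1}\cap\rho)=\sup(y_{n+2}\cap\rho)$ and this ordinal has
cofinality $\om_1$.
\end{itemize}

\begin{clm}\label{win}
{\it II} has a winning strategy in $\mathcal G(\ga)$ for some
$\ga\in S^{\om_1}_\te$.
\end{clm}

\begin{proof}
If not, {\it I} has a winning strategy $\varphi_\ga$ in each
$\mathcal G(\ga)$. Take $\la$-models $N_0\in N_1\in\cdots$ such that $N_0$
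contains $\ka,\te,\la,f$ and the maps $\be\mapsto c_\be$,
$(n,y)\mapsto r_n(y)$ and $\ga\mapsto\varphi_\ga$. Let $N=\bi_{n<\om}N_n$
and $\de=N\cap\la$. Note that if $b\in N$ is small, then $N\cap\prod b$ is
cofinal in $\prod b$.

\begin{scl}\label{cover}
Every $Y\su N$ of size $\le\te$ is covered by countably many members of $N$
of size $\le\te$.
\end{scl}

\begin{proof}
Each $N_n$ is mapped into $\de$ by an injection in $N$, so we may assume
$Y\su\de$. We build an increasing sequence of $f$-closed sets $K_n\in N$ of
size $\te$, starting with $K_0=\cl_f\te$. Given $K_0,\dots,K_n$, the set
$a_n=\bi_{k\le n}r_n(K_k)\in N$ is small, and its members are regular
cardinals above $\te$. So there is $g_n\in N\cap\prod a_n$ such that
\[
c_\be(g_n(\cf\be))\ge\sup(Y\cap\be)
\quad\text{for all $\be\in K_n$ with $\cf\be\in a_n$.}
\]
Let $K_{n+1}=\cl_f(K_n\cup\rng g_n\cup\{N_n\cap\la\})$.

The set $K=\bi_{n<\om}K_n$ is $f$-closed and cofinal in $\de$. Suppose
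$\eta\in Y-K$, and let $\be=\min(K-\eta)$. Then $K\cap[\eta,\be)$ is empty,
so $\cf\be>\te$ by (2). For large $n$ we have $\be\in K_n$ and
$\cf\be\in a_n$. But then $c_\be(g_n(\cf\be))\in K\cap[\eta,\be)$. Hence
$Y\su K$.
\end{proof}

Take a continuous increasing chain $\lan M_\xi:\xi<\te\ran$ of $\te$-models
with $M_\xi\in M_{\xi+1}$, such that $M_0$ contains $\lan N_n:n<\om\ran$
and the parameters put into $N_0$. Let $M=\bi_{\xi<\te}M_\xi$. Then
$\te\su M$, so members of $M$ of size $\le\te$ are subsets of $M$. For
$\rho\in r(M\cap\de)$ put
\[
h_\xi(\rho)=\sup(M_\xi\cap\rho),\qquad h(\rho)=\sup(M\cap\rho).
\]
From the first $\xi$ with $\rho\in M_\xi$ on, we have
$h_\xi(\rho)\in M_{\xi+1}\cap\rho$, and these ordinals form a strictly
increasing continuous sequence with limit $h(\rho)$.

\begin{scl}\label{exact}
There is $\ga\in S^{\om_1}_\te$ such that $X=M_\ga\cap\de$ satisfies
$X\cap\te=\ga$ and the following. For every small $b\in M\cap N$ with
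$b\su r(X)$, there is $z\in M\cap N$ such that $z\su X$ and
$\sup(z\cap\rho)=\sup(X\cap\rho)$ for all $\rho\in b$.
\end{scl}

\begin{proof}
By Subclaim~\ref{cover}, cover $M\cap N$ by sets $L_n\in N$, $n<\om$, of
size $\le\te$. Let $Y'_n$ be the union of $\te$ and the ranges of all
functions in $L_n$ that have size $<\te$ and take values in $\la$. Then
$Y_n=Y'_n\cup\lim Y'_n$ is a subset of $\de$ of size $\te$ that belongs to
$N$ and contains its limit points. Fix a bijection $e_n:\te\to Y_n$ in $N$.

For $\rho\in r(M\cap\de)$ let
\[
C_{n\rho}=\{\xi<\te:\rho\in M_\xi\text{ and }h_\xi(\rho)\in Y_n\}.
\]
If $h(\rho)\in\lim Y_n$, then $Y_n\cap h(\rho)$ is club in $h(\rho)$, and
so $C_{n\rho}$ is club in $\te$. Club many $\ga<\te$ satisfy, for all
$n<\om$:
\begin{itemize}
\item[(a)] $M_\ga\cap\te=\ga$;
\item[(b)] $M\cap e_n``\ga=M_\ga\cap Y_n$;
\item[(c)] $\ga\in\lim C_{n\rho}$ whenever $\rho\in r(M_\ga\cap\de)$ and
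$h(\rho)\in\lim Y_n$.
\end{itemize}
For (b) note that both sides, as functions of $\ga$, are continuous
filtrations of $M\cap Y_n$ by sets of size $<\te$. For (c) take a diagonal
intersection. Fix such a $\ga$ of cofinality $\om_1$.

Let $b$ be as in the statement. For $\xi<\te$ the restriction of $h_\xi$ to
$b$ lies in $M\cap\prod b$. Since $N\in M$ and $N\cap\prod b$ is cofinal,
there is $g_\xi\in M\cap N\cap\prod b$ above it. Then
$h_\xi(\rho)\le g_\xi(\rho)<h(\rho)$ for $\rho\in b$. Fix $n$ such that
$g_\xi\in L_n$ for unboundedly many $\xi<\te$. For this one $n$ we have
$h(\rho)\in\lim Y_n$ for all $\rho\in b$.

Let $\rho\in b$. By (c) the set
$W_\rho=\{h_\xi(\rho):\xi\in C_{n\rho}\cap\ga\}$ is club in the ordinal
$h_\ga(\rho)=\sup(X\cap\rho)$, which has cofinality $\om_1$ and lies in
$Y_n$. Moreover $W_\rho\su M_\ga\cap Y_n\su e_n``\ga$ by (b).

Now $h_\ga``b\in M$ is covered by a member of $N\cap[\la]^\te$, namely
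$Y_n$. By elementarity it is covered by some $Y\in M\cap N\cap[\la]^\te$.
Let
\[
Z=\bi\{\rng c_\eta:\eta\in Y\text{ and }\cf\eta=\om_1\},
\qquad z=Z\cap e_n``\ga.
\]
Then $Z\in M\cap N$ has size $\le\te$, so $Z\su M$. Hence $z\in N$, and
$z\su X$ by (b). For $\rho\in b$ the set $z$ includes
$W_\rho\cap\rng c_{h_\ga(\rho)}$, which is club in $h_\ga(\rho)$. So $z$ has
all the required properties except perhaps membership in $M$. As $N$, $X$
and $b$ belong to $M$, elementarity gives such a $z$ in $M$.
\end{proof}

Fix $\ga$ and $X$ as in Subclaim~\ref{exact}. The set $X$ is $f$-closed,
cofinal in $\de$ and of size $<\te$. We let {\it II} play against
$\varphi_\ga$ with subsets $y_n$ of $X$ that belong to $M\cap N$. Since
$\varphi_\ga\in N$, each move $\al_n$ of {\it I} is then below $\de$, and we
can choose $\eta_n\in X$ above $\al_n$. Let
\[
y_0=\cl_f(\ga\cup\{\eta_0\}),\qquad
y_{n+1}=\cl_f(y_n\cup z_n\cup\{\eta_{n+1}\}),
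\]
where $z_n$ is given by Subclaim~\ref{exact} for the small set
$b_n\in M\cap N$. Then (i) holds. So does (ii), because
$\sup(y_m\cap\rho)=h_\ga(\rho)$ for $\rho\in b_n$ and $m>n$. Thus {\it II}
defeats $\varphi_\ga$, a contradiction.
\end{proof}

\begin{clm}
$S$ meets $C(f)$.
\end{clm}

\begin{proof}
Let $\varphi$ be a winning strategy for {\it II} in some $\mathcal G(\ga)$.
Take a $\la$-model $N$ with $\varphi\in N$ and $\de=N\cap\la\in E_\ga$. Let
{\it I} play a sequence cofinal in $\de$. The answers $y_n$ of $\varphi$ lie
in $N$, so $y=\bi_{n<\om}y_n$ is an $f$-closed set with $y\cap\te=\ga$ and
$\sup y=\de$. The sets $b_n$ increase and have union $r(y)$. So by (ii),
$\cf(y\cap\rho)=\om_1$ for $\rho\in r(y)$, and the same is true for
$\rho=\te$. By (1), $y$ is uniform.

Lemma~\ref{down} gives a uniform $x\in C(f)$ with $x\su y$ that includes
cofinal subsets of $\ga$ and of $\de$. Then
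$\sup x=\de\in E_\ga=E_{\sup(x\cap\te)}$, and so $x\in S$.
\end{proof}

This completes the proof of Theorem~\ref{t3}.
\end{proof}

With $\te=\ka$ we can treat all sizes by a single set:

\begin{cor}\label{simul}
Let $\ka\ge\om_2$ and let $\la>\ka$ be a successor cardinal. If
$\la<\ka^{+\om_1}$ or GCH holds, then $\pkl$ has a stationary subset that is
$\mu$-nonreflecting for all $\ka\le\mu<\la$.
\end{cor}

\begin{proof}
Let $\la=\nu^+$. If $|A|=\mu\su A$, $\mu\le\nu$ and $\nu\in A$, then
$\mu<\otp A<\mu^+$. So it suffices to get the conclusion of
Theorem~\ref{t3} for $\te=\ka$, and then to keep only those $x$ that contain
$\nu$. Now $(*)_\ka$ holds if $\la<\ka^{+\om_1}$, and under GCH it holds if
$\cf\nu=\om$.

In the remaining case $2^\nu=\la$ and $\cf\nu>\om$, so
$\diamondsuit(S^\om_\la)$ holds (see \cite{dia}). Whenever the diamond
sequence at $\de$ codes a function $g:[\de]^{<\om}\to\p_\ka\de$ with
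$f_0(a)\su g(a)$ for all $a$, apply Lemma~\ref{down} with $y=\de$ to get a
uniform $g$-closed $x_\de\in\p_\ka\de$ cofinal in $\de$. The sets $x_\de$
form a stationary set, to which the proof of Claim~\ref{nonrefl} applies
unchanged.
\end{proof}

We do not know whether Corollary~\ref{simul} holds in ZFC for every
successor $\la>\ka$.

\section{Proof of Theorem 1}

Our second construction compares $x$ with the member of a scale indexed by
$\sup x$, an idea that appears in \cite{sch}. For use in \S5 we work with
directed sets in place of regular cardinals.

Let $\tau<\la$ be an infinite cardinal. A \emph{$\tau$-system} $\Sigma$
consists of
\begin{itemize}
\item a bounded \emph{index set} $I\su\la$ and a proper ideal $J$ on $I$;
\item for $j\in I$, a partial order $\le_j$ on a bounded set $P_j\su\la$, in
which every subset of size $\le\tau$ has an upper bound;
\item functions $F_\al\in\prod_{j\in I}P_j$, $\al<\la$, such that for each
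$g\in\prod_{j\in I}P_j$ we have $\{j:F_\al(j)\le_jg(j)\}\in J$ for all large
enough $\al<\la$.
\end{itemize}
The \emph{support} $I\cup\bi_{j\in I}P_j$ of $\Sigma$ is bounded in $\la$.
Call $x\in\pkl$ \emph{low} for $\Sigma$ if there is $j\in x\cap I$ such that
no $p\in x\cap P_j$ satisfies $F_{\sup x}(j)\le_jp$.

\begin{lem}\label{thin}
Let $\Sigma$ be a $\tau$-system. Suppose that $\ka\le\de<\la$ is a limit
ordinal of cofinality $\le\tau$ that includes the support of $\Sigma$. Then
the set of $x$ that are low for $\Sigma$ does not reflect at $\de$.
\end{lem}

\begin{proof}
Take a cofinal $B\su\de$ of size $\le\tau$. For $j\in I$ let $p_j\in P_j$ be
an upper bound of $\{F_\al(j):\al\in\lim B\}$. Club many $x\in\p_\ka\de$
satisfy $\sup x\in\lim B$ and $p_j\in x$ for all $j\in x\cap I$. No such $x$
is low.
\end{proof}

The game in the next proof is related to the tree argument of Foreman and
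Magidor \cite{mut} for mutual stationarity.

\begin{lem}\label{game}
Let $\ka\le\si<\la$ be a cardinal. For $n<\om$ and $\be<\la$ let
$\Sigma_{n\be}$ be a $\si$-system such that either its index set is a subset
of $\si$, or its ideal is closed under unions of $|\be|$ sets. Then for
stationarily many $x\in\pkl$ there are $\be_n\in x$, $n<\om$, such that
$\{\be_n:n<\om\}$ is cofinal in $x$ and $x$ is low for every
$\Sigma_{n\be_n}$.
\end{lem}

\begin{proof}
Fix $f:[\la]^{<\om}\to\pkl$. Round $n$ of our game has four moves. First
{\it I} plays $\al_n<\la$, and {\it II} plays $\be_n$ with
$\al_n\le\be_n<\la$. Write $I^n,J^n,P^n_j,F^n_\al$ for the components of
$\Sigma_{n\be_n}$. Next {\it I} plays $B_n\in J^n$, and {\it II} plays a
pair $(j_n,p_n)$ with $j_n\in I^n-B_n$ and $p_n\in P^n_{j_n}$. At the end let
\[
x=\cl_f\{\be_n,j_n:n<\om\}.
\]
Player {\it II} wins iff for every $n$, $p_n$ is an upper bound of
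$x\cap P^n_{j_n}$ in $P^n_{j_n}$. Each member of $x$ is generated by
finitely many moves, so the game is closed for {\it II}.

\begin{clm}
{\it II} has a winning strategy.
\end{clm}

\begin{proof}
It suffices to defeat a given strategy $\varphi$ of {\it I}. Take
$\la$-models $N_0\in N_1\in\cdots$ with $|N_n|=|N_n\cap\la|$, such that
$N_0$ contains $\varphi$ and the family of systems. Player {\it II} will
play $\be_n=N_n\cap\la$. The system $\Sigma_{n\be_n}$ belongs to $N_{n+1}$,
so its support is a subset of $N_{n+1}$. By induction, whatever pairs
{\it II} plays, the position before round $n$ lies in $N_n$. Hence
$\al_n<\be_n$, and the move $\be_n$ is legal.

Call $n$ \emph{wide} if $I^n\not\su\si$. For wide $n$ consider the sets
$B_n$ that $\varphi$ plays after a position in $N_n$ followed by $\be_n$.
There are at most $|\be_n|$ of them, so their union is in $J^n$. Choose
$j_n\in I^n$ outside this union, before the play starts. Let
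\[
y=\cl_f(\si\cup\{\be_n:n<\om\}\cup\{j_n:n\text{ is wide}\}).
\]
Then $|y|=\si$. During the play {\it II} uses the chosen $j_n$ if $n$ is
wide, and any $j_n\in I^n-B_n$ otherwise. For $p_n$ she takes an upper bound
of $y\cap P^n_{j_n}$. Then $x\su y$, and {\it II} wins.
\end{proof}

Let $\psi$ be a winning strategy for {\it II}. Take a $\la$-model $N$
containing $\la$, $f$, $\psi$ and the family of systems, such that
$\de=N\cap\la$ has cofinality $\om$. We describe a play against $\psi$ all
of whose positions lie in $N$. The ordinals $\al_n$ are chosen cofinal in
$\de$.

Suppose that $\psi$ has just played $\be_n$. Let $T$ be the set of
$j\in I^n$ such that $\psi$ answers some $B\in J^n$ by a pair with first
coordinate $j$. Then $T\notin J^n$, since otherwise $\psi$ would have no
legal answer to $T$. By elementarity there are in $N$ a sequence
$\lan B^j:j\in T\ran$ in $J^n$ and a function $g\in\prod_{j\in I^n}P^n_j$
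such that $\psi$ answers $B^j$ by $(j,g(j))$. Again by elementarity, there
is $\al^*<\de$ such that $\{j:F^n_\al(j)\le_jg(j)\}\in J^n$ for
$\al^*\le\al<\la$. So we can pick $j\in T$ with $F^n_\de(j)\not\le_jg(j)$.
Note that $j\in N$. Let {\it I} play $B_n=B^j\in N$, so that
$(j_n,p_n)=(j,g(j))$.

The resulting $x\in C(f)$ is a subset of $\de$, and the $\be_n$ are cofinal
in $\de$. Since {\it II} wins, every member of $x\cap P^n_{j_n}$ is below
$p_n$, and hence is not above $F^n_\de(j_n)$. So $x$ is low for
$\Sigma_{n\be_n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
As noted in \S2 we may assume $\la=\mu^+$. If $\mu$ is regular, then
$\ka\ge\om_2$ and $(*)_\mu$ holds vacuously. So Theorem~\ref{t3} with
$\te=\mu$ gives the result.

Let $\mu$ be singular and $\nu=\cf\mu$. Take $\mu_j$ and $F_\al$ as in
Lemma~\ref{scale}, with $\mu_0>\ka+\nu$. For $k<\nu$ let $\Sigma_k$ consist
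of the index set $\nu-k$, the ideal of its bounded subsets, the orders
$P_j=\mu_j$ and the restrictions of the $F_\al$. This is a $\tau$-system for
every infinite $\tau<\mu_k$.

Fix surjections $\pi_\al:\mu\to\al$ for $0<\al<\la$. Let $D$ be the club of
$x\in\pkl$ that contain $\mu$ and are closed under successors and under
$(\al,\xi)\mapsto\pi_\al(\xi)$. Set
\[
S=\{x\in D:x\text{ is low for $\Sigma_k$ for all }k\in x\cap\nu\}.
\]

\begin{clm}
$S$ is stationary in $\pkl$.
\end{clm}

\begin{proof}
If $\nu=\om$, apply Lemma~\ref{game} with $\si=\ka$ and
$\Sigma_{n\be}=\Sigma_n$.

Let $\nu>\om$ and fix $f$ with $C(f)\su D$. Take a $\la$-model $N$
containing $f$, $\lan\mu_j:j<\nu\ran$ and $\lan F_\al:\al<\la\ran$, such
that $\de=N\cap\la$ is the limit of an increasing sequence
$\lan\de_n:n<\om\ran$. The set $y_n=\cl_f(\nu\cup\{\de_0,\dots,\de_n\})$
belongs to $N$ and has size $<\mu_0$. So the function
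$j\mapsto\sup(y_n\cap\mu_j)$ lies in $N\cap\prod_j\mu_j$, and is therefore
eventually below $F_\de$. As $\nu>\om$, there is $j^*<\nu$ such that
$y_n\cap\mu_j\su F_\de(j)$ for all $n<\om$ and $j^*\le j<\nu$.

Let $x=\cl_f(\{j^*\}\cup\{\de_n:n<\om\})$. Then
$x\su\bi_{n<\om}y_n\su\de$ and $\sup x=\de$. For $k\in x\cap\nu$ the index
$\max\{k,j^*\}$ shows that $x$ is low for $\Sigma_k$. Thus
$x\in S\cap C(f)$.
\end{proof}

\begin{clm}
$S$ is $\mu$-nonreflecting.
\end{clm}

\begin{proof}
Suppose that $S$ reflects at $A$, where $|A|=\mu\su A$. Since $S\su D$, the
set $A$ is a limit ordinal $\de$ with $\mu<\de<\la$. As $\mu$ is singular,
$\cf\de<\mu_k$ for some $k<\nu$. The members of $S$ that contain $k$ are low
for $\Sigma_k$, contrary to Lemma~\ref{thin}.
\end{proof}

The two claims prove the theorem.
\end{proof}

\section{Proof of Theorem 2}

It remains to turn failures of $(*)_\te$ into systems.

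\begin{lem}\label{system}
Let $\la$ be weakly inaccessible and let $\tau,\te<\la$ be infinite
cardinals. Suppose that some set $a$ of at most $\te$ regular cardinals in
$(\te,\la)$ is not a union of $\tau$ small sets. Then there is a
$\te$-system in which the index set consists of at most $\te$ regular
cardinals in $(\te,\la)$, $P_\rho=\rho$ for each index $\rho$, and the ideal
is closed under unions of $\tau$ sets.
\end{lem}

\begin{proof}
Finite subsets of $a$ are small, so we may assume $\min a>\te^{+3}$. Let $J$
be the proper ideal of those subsets of $a$ that are unions of $\tau$ small
sets. Take $g_\al$ and $h$ as in Lemma~\ref{eub}. For $i\in a$ let
$\rho_i=\cf h(i)$, and fix an increasing cofinal map $d_i:\rho_i\to h(i)$.
Put
\[
a'=\{\rho_i:i\in a\},\qquad J'=\{b\su a':\{i:\rho_i\in b\}\in J\}.
\]
The ideal $J'$ is proper and closed under unions of $\tau$ sets. Since
$|a|<\min a'$, we can choose $F_\al\in\prod a'$ such that
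$d_i(F_\al(\rho_i))\ge g_\al(i)$ whenever $g_\al(i)<h(i)$.

Let $g\in\prod a'$. For all large $\al$, we have
$d_i(g(\rho_i))<g_\al(i)<h(i)$ for $J$-almost all $i$. For these $i$ we get
$g(\rho_i)<F_\al(\rho_i)$. Hence $\{\rho:F_\al(\rho)\le g(\rho)\}\in J'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $\la=\mu^+$, take the set given by Theorem~\ref{t1} and keep the members
that contain $\mu$. The result reflects at no ordinal below $\la$.

So let $\la$ be weakly inaccessible. Let $D$ be the club of $x\in\pkl$ that
are closed under $\al\mapsto|\al|^+$. Any ordinal at which a subset of $D$
reflects is a limit cardinal. Suppose first that $(*)_\te$ holds for some
regular $\ka\le\te<\la$, and let $S$ be given by Theorem~\ref{t3}. Then any
ordinal at which $\{x\in S\cap D:\te\in x\}$ reflects is also regular, and
we are done. We may therefore assume that $(*)_\te$ fails for all regular
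$\ka\le\te<\la$.

\begin{clm}\label{dich}
There is a cardinal $\ka\le\si<\la$ such that for every cardinal
$\si\le\tau<\la$ there is a $\tau$-system whose index set is $\si$ or whose
ideal is closed under unions of $\tau$ sets.
\end{clm}

\begin{proof}
Suppose that for each cardinal $\ka\le\tau<\la$ the hypothesis of
Lemma~\ref{system} holds with some regular $\tau\le\te<\la$. Then $\si=\ka$
works, since a $\te$-system is a $\tau$-system.

Otherwise there is a cardinal $\ka\le\si<\la$ such that for all regular
$\si\le\te<\la$, every set of at most $\te$ regular cardinals in $(\te,\la)$
is a union of $\si$ small sets. Let $\si\le\tau<\la$ and $\te=\tau^+$. Since
$(*)_\te$ fails, Lemma~\ref{system}, with $\om$ in place of $\tau$, gives a
$\te$-system with index set $a'$, ideal $J'$ and functions
$F_\al\in\prod a'$. Partition $a'$ into small sets $b_j$, $j<\si$, allowing
empty pieces.

Let $P_j$ be a cofinal subset of $\prod b_j$ of size $<\la$, ordered
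pointwise. Any $\te$ members of $P_j$ have an upper bound in $P_j$. Choose
$F^*_\al(j)\in P_j$ above the restriction of $F_\al$ to $b_j$, and let
\[
J^*=\{B\su\si:\textstyle\bi_{j\in B}b_j\in J'\}.
\]
This is a proper ideal on $\si$. Given $g\in\prod_{j<\si}P_j$, let
$\bar g=\bi_{j<\si}g(j)\in\prod a'$. If $F^*_\al(j)\le g(j)$, then
$F_\al\le\bar g$ everywhere on $b_j$. Hence
$\{j:F^*_\al(j)\le g(j)\}\in J^*$ for all large $\al$. Copying each $P_j$
onto an ordinal below $\la$, we obtain a $\tau$-system with index set $\si$.
\end{proof}

For $\be<\la$ let $\Sigma_\be$ be a system given by Claim~\ref{dich} for
$\tau=\max\{\si,|\be|\}$, and let $s(\be)<\la$ include its support. Let $S$
be the set of $x\in D$ that are closed under $s$ and are low for
$\Sigma_\be$ for cofinally many $\be\in x$. By Lemma~\ref{game} with
$\Sigma_{n\be}=\Sigma_\be$, the set $S$ is stationary.

Suppose that $S$ reflects at $\de<\la$. Then $\de$ is a limit cardinal
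closed under $s$. Assume that $\de$ is singular. Each $x\in S\cap\p_\ka\de$
with $\cf\de\in x$ is low for $\Sigma_\be$ for some $\be\in x$ with
$\be\ge\cf\de$. By normality of the club filter, a single such $\be<\de$
serves for stationarily many $x\in\p_\ka\de$. But $|\be|\ge\cf\de$, and
$\de$ includes the support of $\Sigma_\be$. This contradicts
Lemma~\ref{thin}. Hence $\de$ is weakly inaccessible.
\end{proof}

\begin{cor}
Let $\om_2\le\ka<\la$ be regular and $\la'\ge\la$. If every stationary
subset of $\p_\ka\la'$ reflects at some $A$ with $A\cap\la\in\la$, then
$\la$ is weakly Mahlo.
\end{cor}

\begin{proof}
Let $C\su\la$ be club. Take $S$ as in Theorem~\ref{t2}, keep the members
that are closed under $\al\mapsto\min(C-(\al+1))$, and lift the result to
$\p_\ka\la'$. If the lifting reflects at $A$ and $A\cap\la\in\la$, then
$A\cap\la$ is a weakly inaccessible member of $C$.
\end{proof}

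\end{document}
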